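\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbf{F}^{n}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The excess of polyanalytic Ginibre ensembles]{The polyanalytic Ginibre ensemble of order $n$ has excess $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polyanalytic Ginibre ensemble of order $n$ is the determinantal process of electrons filling $n$ Landau levels. It is almost surely a uniqueness set for the polyanalytic Fock space. We prove that its excess is exactly $n$: it remains a uniqueness set after the removal of any $n$ points, and ceases to be one after the removal of any $n+1$. This is a case of a formula of Riemann--Roch type, valid for all integer power weights. As a consequence, removing any $n$ points produces a vector-valued Gabor system with Hermite windows which has the critical density, is complete and minimal, and has a complete biorthogonal system. Polyanalytic functions admit no canonical products, so the proofs rely instead on a mass transport count of dimensions and on a power saving in the growth of random Lagrange functions. In several complex variables the excess is shown to be infinite.
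\end{abstract}

\maketitle

\section{Introduction}

A determinantal process with a projection kernel has enough points to determine every function in the range of the projection. We compute how many of those points are redundant when the range is a Fock space of polyanalytic functions.

\subsection{Overview}

Fix $n\geq 1$. Let $\Pol$ be the space of \emph{polyanalytic functions of order $n$},
\begin{equation}
F(z)=\sum_{k=0}^{n-1}\overline{z}^{\,k}f_{k}(z),\qquad f_{k}\text{ entire}.
\label{poly}
\end{equation}
Write $d\mu =e^{-\pi |z|^{2}}dz$, where $dz$ is Lebesgue measure, and for $s\in \Z$ set
\begin{equation*}
\F_{s}=\Big\{F\in \Pol:\int |F(z)|^{2}(1+|z|)^{2s}\,d\mu (z)<\infty \Big\}.
\end{equation*}
The \emph{polyanalytic Fock space} is $\F=\F_{0}$. Up to a Gaussian factor, it is the sum of the first $n$ eigenspaces of the Landau Hamiltonian. The \emph{polyanalytic Ginibre ensemble} $X$ is the determinantal point process whose correlation kernel is the reproducing kernel of $\F$ \cite{HH}, \cite{APRT}. For $n=1$ it is the infinite Ginibre ensemble.

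The process $X$ is stationary and has intensity $n$. This is the critical density of $\F$: a lattice is sampling precisely when its density exceeds $n$, and interpolating precisely when its density is below $n$ \cite{GL}, \cite{Abreu}. Density theorems therefore give no information about $X$.

A set $\Gamma $ is a \emph{uniqueness set} for a space of functions if only the zero function vanishes on $\Gamma $. It is \emph{minimal} if no proper subset is a uniqueness set. It has \emph{excess} $e$ if the removal of any $e$ of its points leaves a minimal uniqueness set. Our main result is the following.

\medskip
\noindent\textbf{Theorem 3.} \emph{Almost surely, for every $s\in \Z$ and every finite set $A\subset X$,}
\begin{equation*}
\dim \{F\in \F_{s}:F=0\text{ on }X\setminus A\}=\max \{0,\,|A|-n(s+1)\}.
\end{equation*}
\emph{In particular, $X$ has excess $n$ in $\F$.}
\medskip

There is a time-frequency counterpart. Let $\mathbf{h}=(h_{0},\dots ,h_{n-1})$ be the vector of the first $n$ Hermite functions, and for $z=a+ib$ put $\pi _{z}\mathbf{h}(t)=e^{-2\pi ibt}\mathbf{h}(t-a)$.

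\medskip
\noindent\textbf{Theorem 4.} \emph{Almost surely, for every $A\subset X$ with $|A|=n$, the Gabor system $\{\pi _{x}\mathbf{h}:x\in X\setminus A\}$ is complete and minimal in $L^{2}(\R,\C^{n})$, and its biorthogonal system is complete.}
\medskip

Finite excess is special to one variable. In $\C^{d}$ with $d\geq 2$, any finite set of points may be removed (Theorem 5).

\subsection{The results of Ghosh, of Bufetov--Qiu--Shamov and of Bufetov}

The classical result on excess is that the von Neumann lattice has excess one in the analytic Fock space \cite{Per}, \cite{BBGK}. Lyons and Peres conjectured that a determinantal process with a projection kernel is almost surely a uniqueness set for the range of the projection \cite{Lyons}. Ghosh \cite{Ghosh} proved this for rigid processes, including the sine-process and the Ginibre ensemble. Bufetov, Qiu and Shamov \cite{BQS} proved it in general.

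For a projection of finite rank, the uniqueness set is minimal. In infinite rank this may fail, and the problem becomes that of finding the excess. Bufetov solved it for the sine-process.

\medskip
\noindent\textbf{Theorem \cite{Buf}.} \emph{The sine-process almost surely has excess one in the Paley--Wiener space.}
\medskip

In the same paper he observed that the Ginibre ensemble has excess at most three. More recently, \cite{Buf2} gives general conditions for finite excess in the Paley--Wiener space, and \cite{Pert} studies the excess of randomly perturbed lattices in the analytic Fock space.

All these results on excess concern spaces of entire functions. There, a function with prescribed zeros is a multiple of a canonical product, and the task is to estimate that product. For $n\geq 2$ this reduction is unavailable. A function in $\Pol$ cannot in general be divided by $z-x$ at a zero $x$, and its zeros need not even be isolated. As far as we know, for $n\geq 2$ it was not known whether the excess of $X$ is positive, nor whether it is finite. These orders are the subject of the paper, although the proofs also apply to $n=1$.

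The last assertion of Theorem 4 is an analogue of theorems of Young \cite{Young} for exponentials and of Belov \cite{Belov} for Gaussian Gabor systems.

\subsection{Technical summary of proofs}

We first show that $X$ is a minimal uniqueness set for the larger space $\F_{-1}$.

For uniqueness, we replace the weight $e^{-\pi |z|^{2}}$ by $e^{-\pi (1+\eta )|z|^{2}}$. In the enlarged space, the functions vanishing on $X$ have mean dimension $n\eta $ per unit area. A nonzero function of $\F_{-1}$ vanishing on $X$ would contribute more than this as $\eta \rightarrow 0$.

For minimality, we construct functions vanishing at all points of $X$ but one. Their mean squares can be computed exactly, and an identity of this kind underlies the upper bounds in \cite{Buf}. It misses $\F_{-1}$ by a logarithm. We gain a power by estimating a lower moment, using the logarithmic test functions familiar from the study of rigidity and of Palm measures \cite{GP}, \cite{OS}.

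It remains to pass from $\F_{-1}$ to $\F_{s}$. A function (\ref{poly}) is divisible by $z-y$ when all its coefficients $f_{k}$ vanish at $y$. Each unit of $s$ therefore costs at most $n$ linear conditions, as when a vector bundle of rank $n$ is twisted by a point. Jensen's formula shows that it costs exactly $n$.

\subsection{Organization of the paper}

Section 2 collects the known results that we use. Uniqueness in $\F_{-1}$ is proved in Section 3, for general stationary processes, and minimality in Section 4. Section 5 contains the proofs of Theorems 3 and 4. Section 6 treats several variables and lists some questions that we leave open.

\section{Background}

\subsection{Polyanalytic Fock spaces}

Some of our arguments work in $\C^{d}$. There the sum in (\ref{poly}) runs over the multi-indices $k\in \{0,\dots ,n-1\}^{d}$, and the other definitions are unchanged. We write $B_{R}$ for the open ball of radius $R$ about the origin, $Q=[0,1)^{2d}$ for the unit cube, and
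\begin{equation*}
\Vert F\Vert _{R}^{2}=\int_{B_{R}}|F|^{2}d\mu .
\end{equation*}

For $\alpha \geq 1$, let $d\mu _{\alpha }=e^{-\pi \alpha |z|^{2}}dz$ and $H_{\alpha }=\Pol\cap L^{2}(\mu _{\alpha })$, so that $H_{1}=\F$. This is a Hilbert space with reproducing kernel
\begin{equation}
K_{\alpha }(z,w)=\alpha ^{d}e^{\pi \alpha z\cdot \overline{w}}\prod_{j=1}^{d}L_{n-1}^{1}(\pi \alpha |z_{j}-w_{j}|^{2}),
\label{kernel}
\end{equation}
where $L_{n-1}^{1}$ is the Laguerre polynomial. See \cite{HH} for $d=1$; the general case is a tensor product. We write $K=K_{1}$. Since $L_{n-1}^{1}(0)=n$,
\begin{equation}
K_{\alpha }(z,z)\,d\mu _{\alpha }(z)=(n\alpha )^{d}\,dz.
\label{diagonal}
\end{equation}
The reproducing formula and the Cauchy--Schwarz inequality give
\begin{equation}
|F(z)|^{2}e^{-\pi \alpha |z|^{2}}\leq C_{\alpha }\int |F(w)|^{2}e^{-|z-w|^{2}}d\mu _{\alpha }(w),\qquad F\in H_{\alpha }.
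\label{submean}
\end{equation}
The translations
\begin{equation*}
\tau _{a}F(z)=e^{\pi \alpha z\cdot \overline{a}-\pi \alpha |a|^{2}/2}F(z-a)
\end{equation*}
are unitary on $H_{\alpha }$. For $\alpha =1$ they also preserve every $\F_{s}$.

Now let $d=1$, and write $\vec{F}=(f_{0},\dots ,f_{n-1})$ for the vector of coefficients in (\ref{poly}). The space $\Pol$ is the kernel of the elliptic operator $\overline{\partial }^{\,n}$. By interior estimates, the derivatives of $F\in \Pol$ at a point are bounded in terms of the $L^{2}$ norm of $F$ on the surrounding unit disc. Hence Montel's theorem holds in $\Pol$: a family bounded in $L_{loc}^{2}$ is relatively compact for locally uniform convergence. Applying the same estimates to $\tau _{-z}F$ at the origin, and using
\begin{equation*}
f_{k}=\frac{1}{k!}\sum_{j\geq 0}\frac{(-\overline{z})^{j}}{j!}\overline{\partial }^{\,k+j}F,
\end{equation*}
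we obtain
\begin{equation}
|\vec{F}(z)|\leq C_{F}(1+|z|)^{n+|s|}e^{\pi |z|^{2}/2},\qquad F\in \F_{s}.
\label{growth}
\end{equation}

\subsection{The polyanalytic Bargmann transform}

We use the following results of Abreu \cite[Section 3]{Abreu}, with $d=1$.

\medskip
\noindent\textbf{Theorem A.} The space $\F$ has an orthonormal basis consisting of polynomials in $z$ and $\overline{z}$. There is a unitary map $\mathbf{B}^{n}:L^{2}(\R,\C^{n})\rightarrow \F$ such that, for $z=a+ib$,
\begin{equation*}
\langle \mathbf{f},\pi _{z}\mathbf{h}\rangle =e^{i\pi ab-\pi |z|^{2}/2}(\mathbf{B}^{n}\mathbf{f})(z).
\end{equation*}

In particular, $\mathbf{B}^{n}$ maps $\pi _{z}\mathbf{h}$ to a nonzero multiple of $K(\cdot ,z)$.

\subsection{Determinantal processes}

The determinantal process of a closed subspace $M\subset \F$, with reproducing kernel $K_{M}$, is the simple point process with correlation functions $\det [K_{M}(z_{i},z_{j})]$ with respect to $\mu $. Locally uniform convergence of the kernels implies convergence in law of the processes \cite{Sos}.

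The polyanalytic Ginibre ensemble $X$ corresponds to $M=\F$. By (\ref{kernel}) and (\ref{diagonal}), it is stationary with intensity $n^{d}$. The variance of $|X\cap B_{R}|$ is at most its mean. Chebyshev's inequality and the Borel--Cantelli lemma, applied along integer radii, then give
\begin{equation}
\frac{|X\cap B_{R}|}{\operatorname{vol}(B_{R})}\longrightarrow n^{d}\qquad \text{almost surely}.
\label{lln}
\end{equation}

Let $X^{0}$ be the determinantal process of $\{F\in \F:F(0)=0\}$. The description of Palm measures by Shirai and Takahashi \cite{ST}, combined with stationarity, reads as follows.

\medskip
\noindent\textbf{Theorem B.} For every Borel set $\mathcal{A}$ of configurations,
\begin{equation*}
\E\,\big|\{x\in X\cap Q:(X\setminus \{x\})-x\in \mathcal{A}\}\big|=n^{d}\,\mathbb{P}(X^{0}\in \mathcal{A}).
\end{equation*}

We also need the completeness theorem and the key lemma of \cite{BQS}.

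\medskip
\noindent\textbf{Theorem C.} (i) Almost surely, $X$ is a uniqueness set for $\F$.

(ii) For every ball $B$, the conditional law of $X\cap B$ given $X\setminus B$ is almost surely determinantal, with a trace class kernel on $L^{2}(B,\mu )$. In particular, its correlation measures are absolutely continuous.

\section{Uniqueness in $\F_{-1}$}

\subsection{Definitions}

In this section $d$ is arbitrary, and $X$ is any simple stationary point process in $\C^{d}$ of finite intensity.

For $x\in X$, put $\omega (x)=1/|X\cap (x+B_{1})|$. The weights of the points in any open ball of radius $1/2$ add up to at most one. By (\ref{submean}), the \emph{restriction operator}
\begin{equation*}
S_{\alpha }:H_{\alpha }\rightarrow \ell ^{2}(X),\qquad (S_{\alpha }F)(x)=\omega (x)^{1/2}e^{-\pi \alpha |x|^{2}/2}F(x),
\end{equation*}
is therefore bounded. Its kernel consists of the functions in $H_{\alpha }$ that vanish on $X$.

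\begin{definition}
An \emph{invariant subspace} is a family of closed subspaces $M=M_{X}\subset H_{\alpha }$ such that $M_{X+a}=\tau _{a}M_{X}$ for all $a$, and such that the orthogonal projection $P_{M}$ is a weakly measurable function of $X$. If $K_{M}$ is its reproducing kernel, its \emph{mean dimension} is
\begin{equation*}
D(M)=\E\int_{Q}K_{M}(z,z)\,d\mu _{\alpha }(z).
\end{equation*}
\end{definition}

By (\ref{diagonal}), $D(H_{\alpha })=(n\alpha )^{d}$. All the operators below are obtained from restriction operators by algebraic operations, functional calculus and strong limits, so they depend measurably on $X$.

\subsection{The dimension formula}

The next lemma is the rank-nullity theorem for von Neumann dimension. We prove it by the mass transport principle, for which see \cite{AL}.

\begin{lemma}
\label{dimension}
Let $M\subset H_{\alpha }$ be an invariant subspace, and let $\Pi $ be the projection of $\ell ^{2}(X)$ onto the closure of $S_{\alpha }M$. Then
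\begin{equation*}
D(M)=D(M\cap \ker S_{\alpha })+\E\sum_{x\in X\cap Q}\Vert \Pi \delta _{x}\Vert ^{2}.
\end{equation*}
The numbers $\Vert \Pi \delta _{x}\Vert $ are unchanged when $X$ and $x$ are translated together.
\end{lemma}

\begin{proof}
Put $M_{0}=M\cap \ker S_{\alpha }$. Let $U$ be the partial isometry in the polar decomposition of $S_{\alpha }P_{M}$, so that $U^{\ast }U=P_{M}-P_{M_{0}}$ and $UU^{\ast }=\Pi $. Define
\begin{equation*}
m_{X}(x,z)=|(U^{\ast }\delta _{x})(z)|^{2}e^{-\pi \alpha |z|^{2}},\qquad x\in X,\ z\in \C^{d}.
\end{equation*}
Since $(U^{\ast }\delta _{x})(z)=\langle \delta _{x},UK_{\alpha }(\cdot ,z)\rangle $, we have
\begin{align*}
\int m_{X}(x,z)\,dz& =\Vert \Pi \delta _{x}\Vert ^{2}, \\
\sum_{x\in X}m_{X}(x,z)& =\big(K_{M}(z,z)-K_{M_{0}}(z,z)\big)e^{-\pi \alpha |z|^{2}}.
\end{align*}
Replacing $X$ by $X+a$ replaces $S_{\alpha }P_{M}$ by $WS_{\alpha }P_{M}\tau _{a}^{-1}$, where the unitary $W$ sends $\delta _{x}$ to a unimodular multiple of $\delta _{x+a}$. By uniqueness of the polar decomposition, $U$ is replaced by $WU\tau _{a}^{-1}$. Hence
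\begin{equation*}
m_{X+a}(x+a,z+a)=m_{X}(x,z),
\end{equation*}
which proves the last assertion. By stationarity, the numbers
\begin{equation*}
t(j,k)=\E\sum_{x\in X\cap (j+Q)}\int_{k+Q}m_{X}(x,z)\,dz,\qquad j,k\in \Z^{2d},
\end{equation*}
depend only on $j-k$. Therefore $\sum_{k}t(0,k)=\sum_{j}t(j,0)$, and this is the required formula.
\end{proof}

\subsection{Main result}

\begin{theorem}
\label{uniqueness}
Let $X$ be a simple stationary point process in $\C^{d}$ of intensity $n^{d}$ which is almost surely a uniqueness set for $\F$. Then, almost surely, every $G\in \Pol$ which vanishes on $X$ and satisfies $\Vert G\Vert _{R}=o(R)$ is zero. In particular, $X$ is almost surely a uniqueness set for $\F_{-1}$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{dimension} with $M=H_{1}$. Since $\ker S_{1}=\{0\}$,
\begin{equation*}
\E\sum_{x\in X\cap Q}\Vert \Pi \delta _{x}\Vert ^{2}=n^{d}=\E\,|X\cap Q|.
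\end{equation*}
Thus almost surely $\Vert \Pi \delta _{x}\Vert =1$ for all $x\in X\cap Q$, and by stationarity for all $x\in X$. This means that $S_{1}$ has dense range.

Let $\alpha =1+\eta $ with $\eta >0$. On $H_{1}\subset H_{\alpha }$, the operator $S_{\alpha }$ is $S_{1}$ followed by multiplication by $e^{-\pi \eta |x|^{2}/2}$. This multiplication is bounded and has dense range, so $S_{\alpha }$ has dense range too. Lemma \ref{dimension} with $M=H_{\alpha }$ now shows that the random variable
\begin{equation*}
\rho _{\eta }=\int_{Q}K_{\ker S_{\alpha }}(z,z)\,d\mu _{\alpha }(z)
\end{equation*}
satisfies
\begin{equation*}
\E\rho _{\eta }=n^{d}\big((1+\eta )^{d}-1\big).
\end{equation*}
By Fatou's lemma, almost surely
\begin{equation}
\liminf_{j\rightarrow \infty }\,j\rho _{1/j}<\infty .
\label{fatou}
\end{equation}

Fix a configuration satisfying (\ref{fatou}), and let $G$ be as in the statement. Then
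\begin{equation*}
\int |G|^{2}d\mu _{1+\eta }=\int_{0}^{\infty }\Vert G\Vert _{\sqrt{t/(\pi \eta )}}^{2}\,e^{-t}dt=o(1/\eta ),\qquad \eta \rightarrow 0.
\end{equation*}
In particular $G\in \ker S_{1+\eta }$. The reproducing property in that subspace gives
\begin{equation*}
\int_{Q}|G|^{2}d\mu _{1+\eta }\leq \rho _{\eta }\int |G|^{2}d\mu _{1+\eta }.
\end{equation*}
By (\ref{fatou}), the right side tends to zero along a sequence $\eta \rightarrow 0$. Hence $G=0$ on $Q$, and $G\equiv 0$ by real analyticity.

Finally, every $G\in \F_{-1}$ satisfies $\Vert G\Vert _{R}=o(R)$, by dominated convergence.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{uniqueness}, almost surely $X\setminus \{x\}$ is a uniqueness set for $\F$ for every $x\in X$.
\end{corollary}

\begin{proof}
If $F\in \F$ vanishes on $X\setminus \{x\}$, then $(z_{1}-x_{1})F$ belongs to $\F_{-1}$ and vanishes on $X$.
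\end{proof}

\section{Minimality in $\F_{-1}$}

\subsection{Definitions}

From now on $X$ is the polyanalytic Ginibre ensemble, and $d=1$ unless we say otherwise. In this section the constants depend only on $n$.

Let $M\subset \F$ be a subspace of finite dimension $N\geq 2$ containing the constants. Then $1\leq K_{M}(z,z)\leq K(z,z)$. Given an orthonormal basis $e_{1},\dots ,e_{N}$ of $M$, put $\Psi (z_{1},\dots ,z_{N})=\det [e_{i}(z_{j})]$. A change of basis multiplies $\Psi $ by a unimodular constant. Let $Y$ be the random configuration of $N-1$ points with law
\begin{equation*}
\frac{|\Psi (0,y)|^{2}}{(N-1)!\,K_{M}(0,0)}\,d\mu ^{\otimes (N-1)}(y).
\end{equation*}
Choosing $e_{2},\dots ,e_{N}$ to vanish at the origin, we see that $Y$ is the determinantal process of $\{F\in M:F(0)=0\}$.

\begin{definition}
The \emph{Lagrange function} of $M$ is the random function
\begin{equation*}
L(z)=\Psi (z,Y)/\Psi (0,Y).
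\end{equation*}
It belongs to $M$, vanishes on $Y$ and satisfies $L(0)=1$.
\end{definition}

For a measurable function $g$ lying between two positive constants, let $T_{g}$ be the positive invertible operator on $M$ given by $T_{g}F=P_{M}(gF)$.

\subsection{The power saving}

We need two inequalities in finite dimension.

\begin{lemma}
\label{moment}
For every $z\in \C$,
\begin{equation*}
\E\Big[|L(z)|^{2}\prod_{y\in Y}g(y)\Big]\leq \det T_{g}\int \frac{|K_{M}(w,z)|^{2}}{g(w)}\,d\mu (w).
\end{equation*}
\end{lemma}

\begin{proof}
Choose the $e_{i}$ to be eigenvectors of $T_{g}$, with eigenvalues $t_{i}$. They are orthogonal in $L^{2}(g\,d\mu )$. Put $k=K_{M}(\cdot ,z)$. Expanding $\Psi (z,y)$ along the column of $z$ gives
\begin{equation*}
\frac{1}{(N-1)!}\int |\Psi (z,y)|^{2}\prod_{j}g(y_{j})\,d\mu (y_{j})=\sum_{i}|e_{i}(z)|^{2}\prod_{j\neq i}t_{j}=\det T_{g}\,\langle T_{g}^{-1}k,k\rangle .
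\end{equation*}
Since $K_{M}(0,0)\geq 1$, this quantity bounds the expectation in the statement. With $u=T_{g}^{-1}k$ we have $\langle u,k\rangle =\int g|u|^{2}d\mu $, while
\begin{equation*}
\langle u,k\rangle ^{2}\leq \int g|u|^{2}d\mu \int g^{-1}|k|^{2}d\mu .
\end{equation*}
Therefore $\langle u,k\rangle \leq \int g^{-1}|k|^{2}d\mu $.
\end{proof}

The second inequality is a consequence of Berezin's trace inequality \cite{Ber}, whose proof we include.

\begin{lemma}
\label{determinant}
If $\varphi =\log g$, then
\begin{equation*}
\log \big(\det T_{g}\det T_{1/g}\big)\leq 2\iint \big[\cosh (\varphi (w)-\varphi (z))-1\big]|K_{M}(w,z)|^{2}d\mu (w)d\mu (z).
\end{equation*}
\end{lemma}

\begin{proof}
Let $v_{z}=K_{M}(\cdot ,z)/K_{M}(z,z)^{1/2}$. This is a unit vector, and every operator $T$ on $M$ satisfies $\tr T=\int \langle Tv_{z},v_{z}\rangle K_{M}(z,z)\,d\mu (z)$. Jensen's inequality and $\log t\leq t-1$ give
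\begin{align*}
\langle (\log T_{g})v_{z},v_{z}\rangle & \leq \log \int e^{\varphi (w)}|v_{z}(w)|^{2}d\mu (w) \\
& \leq \varphi (z)+\int \big(e^{\varphi (w)-\varphi (z)}-1\big)|v_{z}(w)|^{2}d\mu (w).
\end{align*}
Add the same inequality for $1/g$, and integrate against $K_{M}(z,z)\,d\mu (z)$.
\end{proof}

For $m\geq 1$, let $M_{m}$ be the span of the monomials $\overline{z}^{\,k}z^{j}$ with $k<n$ and $j\leq m$. Denote the corresponding objects by $K_{m}^{\prime }$, $Y_{m}$ and $L_{m}$, where $K_{m}^{\prime }=K_{M_{m}}$. The union of the $M_{m}$ is dense in $\F$ by Theorem A. Hence
\begin{equation*}
\int |K(w,z)-K_{m}^{\prime }(w,z)|^{2}d\mu (w)=K(z,z)-K_{m}^{\prime }(z,z)\downarrow 0.
\end{equation*}
By Dini's theorem, $K_{m}^{\prime }\rightarrow K$ locally uniformly, and also in $L^{2}(\C\times B_{R},\mu \otimes \mu )$ for every $R$.

Lemma \ref{moment} with $g=1$ gives
\begin{equation}
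\E\Vert L_{m}\Vert _{R}^{2}\leq \pi nR^{2}.
\label{second}
\end{equation}
The first moment is smaller by a power of $R$.

\begin{proposition}
\label{saving}
There are constants $c,C>0$ such that, for every $R\geq 2$,
\begin{equation*}
\limsup_{m\rightarrow \infty }\E\Vert L_{m}\Vert _{R}\leq CR^{1-c}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $0<\theta \leq 1$, and set
\begin{equation*}
g(z)=\Big(\frac{\min \{1+|z|,R\}}{R}\Big)^{\theta },\qquad \varphi =\log g.
\end{equation*}
Then $g\leq 1$, with equality outside $B_{R}$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\big(\E\Vert L_{m}\Vert _{R}\big)^{2}\leq \E\Big[\prod_{y\in Y_{m}}g(y)^{-1}\Big]\ \E\Big[\Vert L_{m}\Vert _{R}^{2}\prod_{y\in Y_{m}}g(y)\Big].
\end{equation*}
Apply Lemma \ref{moment} to both factors, using $L_{m}(0)=1$ in the first. We get
\begin{equation}
\big(\E\Vert L_{m}\Vert _{R}\big)^{2}\leq I_{m}\,J_{m}\,\det T_{g}\det T_{1/g},
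\label{three}
\end{equation}
where
\begin{equation*}
I_{m}=\int g(w)|K_{m}^{\prime }(w,0)|^{2}d\mu (w),\qquad J_{m}=\int_{B_{R}}\int \frac{|K_{m}^{\prime }(w,z)|^{2}}{g(w)}\,d\mu (w)d\mu (z).
\end{equation*}

By (\ref{kernel}), $|K(w,z)|^{2}d\mu (w)d\mu (z)=\kappa (w-z)\,dw\,dz$, where
\begin{equation*}
\kappa (u)=L_{n-1}^{1}(\pi |u|^{2})^{2}e^{-\pi |u|^{2}}.
\end{equation*}
Consequently
\begin{equation*}
\lim_{m\rightarrow \infty }I_{m}\leq R^{-\theta }\int (1+|w|)\kappa (w)\,dw\leq CR^{-\theta }.
\end{equation*}
To estimate $J_{m}$, write $1/g=1+(1/g-1)$. The second term is nonnegative and vanishes outside $B_{R}$. For that term we extend the integration in $z$ to all of $\C$. The reproducing property then yields
\begin{equation*}
J_{m}\leq \int_{B_{R}}\frac{K_{m}^{\prime }(z,z)}{g(z)}\,d\mu (z)\leq n\int_{B_{R}}\frac{R}{|z|}\,dz=2\pi nR^{2}.
\end{equation*}

It remains to bound the determinants. The function $\cosh (\varphi (w)-\varphi (z))-1$ is bounded and symmetric, and it vanishes unless $z$ or $w$ lies in $B_{R}$. We may therefore let $m\rightarrow \infty $ on the right side of Lemma \ref{determinant}. By symmetry it suffices to consider $|z|\leq |w|$ with $z\in B_{R}$. There
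\begin{equation*}
0\leq \varphi (w)-\varphi (z)\leq \theta \log (1+t),\qquad t=\frac{|w-z|}{1+|z|}.
\end{equation*}
We have $\cosh (\theta u)-1\leq \theta ^{2}(\cosh u-1)$ and $\cosh (\log (1+t))-1\leq t^{2}/2$. Hence
\begin{equation*}
\limsup_{m\rightarrow \infty }\log \big(\det T_{g}\det T_{1/g}\big)\leq 2\theta ^{2}\int_{B_{R}}\frac{dz}{(1+|z|)^{2}}\int |u|^{2}\kappa (u)\,du\leq C_{0}\theta ^{2}\log R,
\end{equation*}
where $C_{0}\geq 1$ depends only on $n$.

Altogether, the upper limit of the right side of (\ref{three}) is at most $CR^{2-\theta +C_{0}\theta ^{2}}$. The choice $\theta =1/(2C_{0})$ proves the proposition with $c=1/(8C_{0})$.
\end{proof}

\subsection{Main result}

\begin{theorem}
\label{minimal}
Almost surely, $X$ is a minimal uniqueness set for $\F_{-1}$.
\end{theorem}

\begin{proof}
Uniqueness follows from Theorem C(i) and Theorem \ref{uniqueness}.

The processes $Y_{m}$ converge in law to $X^{0}$, because their kernels converge locally uniformly. By (\ref{second}), Markov's inequality and Montel's theorem, the laws of the $L_{m}$ are tight in $\Pol$, which is a Polish space under locally uniform convergence. By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and assume that
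\begin{equation*}
(Y_{m},L_{m})\longrightarrow (Y_{\infty },L_{\infty })\qquad \text{almost surely},
\end{equation*}
where $Y_{\infty }$ has the law of $X^{0}$.

Clearly $L_{\infty }(0)=1$. Every point of $Y_{\infty }$ is a limit of points of $Y_{m}$, so $L_{\infty }$ vanishes on $Y_{\infty }$. By Fatou's lemma and Proposition \ref{saving},
\begin{equation*}
\E\sum_{j\geq 1}2^{-j}\Vert L_{\infty }\Vert _{2^{j}}\leq C\sum_{j\geq 1}2^{-cj}<\infty .
\end{equation*}
Thus $L_{\infty }\in \F_{-1}$ almost surely.

Let $\mathcal{A}$ be the set of configurations on which some $F\in \F_{-1}$ with $F(0)=1$ vanishes. If we also impose a bound on the norm of $F$, the resulting set is closed, by Montel's theorem and Fatou's lemma. Hence $\mathcal{A}$ is a Borel set, and we have shown that $\mathbb{P}(X^{0}\in \mathcal{A})=1$.

Apply Theorem B to the complement of $\mathcal{A}$, and use stationarity. Almost surely, $(X\setminus \{x\})-x\in \mathcal{A}$ for every $x\in X$. Applying $\tau _{x}$ to the corresponding function, we obtain an element of $\F_{-1}$ which vanishes on $X\setminus \{x\}$ and not at $x$.
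\end{proof}

\section{The excess in $\F_{s}$}

\subsection{Definitions}

For a finite set $A\subset X$, put
\begin{equation*}
V_{s}(A)=\{F\in \F_{s}:F=0\text{ on }X\setminus A\}.
\end{equation*}
Let $A_{R}=X\cap B_{R}$ for $R=1,2,\dots $, and let $V_{s}$ be the increasing union of the spaces $V_{s}(A_{R})$. By Theorem \ref{minimal}, restriction to $A$ is an isomorphism of $V_{-1}(A)$ onto $\C^{A}$. Thus, almost surely,
\begin{equation}
\dim V_{-1}(A)=|A|\qquad \text{for every finite }A\subset X.
\label{base}
\end{equation}

\begin{definition}
The \emph{rank} of a linear subspace $V\subset \Pol$ is
\begin{equation*}
\rk V=\max_{z\in \C}\,\dim \{\vec{F}(z):F\in V\}.
\end{equation*}
\end{definition}

The rank is at most $n$. The maximum is attained at every $z$ outside a discrete set, because minors formed from coefficient vectors are entire functions.

\subsection{General position and division}

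The first lemma shows that only the number of removed points matters. It holds in every dimension $d$.

\begin{lemma}
\label{position}
Almost surely, for all $s$ and $R$ such that $V_{s}(A_{R})$ is finite-dimensional, and for all $A\subset A_{R}$,
\begin{equation*}
\dim V_{s}(A)=\max \{0,\ \dim V_{s}(A_{R})-|A_{R}\setminus A|\}.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $s$, $R$ and $m\geq 1$, and condition on $X\setminus B_{R}$. This determines the space $V=V_{s}(A_{R})$. Let $p=\min \{m,\dim V\}$, and choose linearly independent $F_{1},\dots ,F_{p}\in V$. The function $\det [F_{i}(z_{j})]_{i,j\leq p}$ is real analytic and not identically zero. Hence, for $(z_{1},\dots ,z_{m})$ outside a Lebesgue null set, the evaluations at $z_{1},\dots ,z_{m}$ impose exactly $p$ independent conditions on $V$.

By Theorem C(ii), almost surely no $m$-tuple of distinct points of $A_{R}$ lies in that null set. There are only countably many triples $(s,R,m)$, so this holds for all of them at once. Now apply it to the points of $A_{R}\setminus A$.
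\end{proof}

\begin{lemma}
\label{division}
Almost surely, all the spaces $V_{s}(A)$ are finite-dimensional, and
\begin{equation*}
\dim V_{s}(A)-\dim V_{s+1}(A)=\rk V_{s}(A).
\end{equation*}
\end{lemma}

\begin{proof}
Choose $y\notin X$ at which the rank of $V_{s}(A)$ is attained. The subspace
\begin{equation*}
\{G\in V_{s}(A):\vec{G}(y)=0\}
\end{equation*}
has codimension $\rk V_{s}(A)$ in $V_{s}(A)$. Multiplication by $z-y$ maps $V_{s+1}(A)$ injectively into this subspace. Conversely, if $G$ lies in the subspace, then all its coefficients are divisible by $z-y$. Hence $G/(z-y)$ belongs to $\F_{s+1}$, and it vanishes on $X\setminus A$ because $y\notin X$. So the map is an isomorphism.

Finite-dimensionality now follows from (\ref{base}), by induction on $s$ in both directions.
\end{proof}

The next lemma is the step that makes the excess equal to $n$, rather than merely at most $n$.

\begin{lemma}
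\label{rank}
Almost surely, $\rk V_{s}=n$ for every $s\in \Z$.
\end{lemma}

\begin{proof}
We first show that no $x\in X$ is a common zero of $V_{s}$. By (\ref{base}) and Lemma \ref{division},
\begin{equation*}
\dim V_{s}(A_{R})\geq |A_{R}|-n|s+1|.
\end{equation*}
For large $R$ this is positive, and $x\in A_{R}$. By Lemma \ref{position}, $V_{s}(A_{R}\setminus \{x\})$ is then a proper subspace of $V_{s}(A_{R})$, as required.

Let $r=\rk V_{s}\geq 1$. Choose a finite set $A$ and functions $F_{1},\dots ,F_{r}\in V_{s}(A)$ such that some $r\times r$ minor $\Delta $ of the matrix $(\vec{F}_{1},\dots ,\vec{F}_{r})$ is not identically zero. We claim that the entire function $\Delta $ vanishes on $X\setminus A$.

Given $x\in X\setminus A$, pick $F_{0}\in V_{s}$ with $F_{0}(x)\neq 0$. The linear functional
\begin{equation*}
(v_{0},\dots ,v_{n-1})\longmapsto \sum_{k}\overline{x}^{\,k}v_{k}
\end{equation*}
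annihilates $\vec{F}_{1}(x),\dots ,\vec{F}_{r}(x)$, but not $\vec{F}_{0}(x)$. If $\Delta (x)\neq 0$, these $r+1$ vectors would be linearly independent, contrary to the definition of $r$. This proves the claim.

By (\ref{growth}),
\begin{equation*}
\log |\Delta (z)|\leq \frac{\pi r}{2}|z|^{2}+O\big(\log (2+|z|)\big).
\end{equation*}
By (\ref{lln}), $\Delta $ has at least $(\pi n-o(1))t^{2}$ zeros in $B_{t}$. Jensen's formula gives
\begin{equation*}
\Big(\frac{\pi n}{2}-o(1)\Big)R^{2}\leq \frac{\pi r}{2}R^{2}+O(\log R),\qquad R\rightarrow \infty .
\end{equation*}
Therefore $r=n$.
\end{proof}

\subsection{Main results}

\begin{theorem}
\label{main}
Almost surely, for every $s\in \Z$ and every finite set $A\subset X$,
\begin{equation*}
\dim V_{s}(A)=\max \{0,\,|A|-n(s+1)\}.
\end{equation*}
In particular, $X$ has excess $n$ in $\F$.
\end{theorem}

\begin{proof}
Fix a configuration for which (\ref{base}) and the three lemmas above hold. Let $s$ and $A$ be given. By Lemma \ref{rank}, we can choose $R$ so large that $A\subset A_{R}$ and $\rk V_{t}(A_{R})=n$ for every integer $t$ between $-1$ and $s$. Then (\ref{base}) and Lemma \ref{division} give
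\begin{equation*}
\dim V_{s}(A_{R})=|A_{R}|-n(s+1),
\end{equation*}
and the formula follows from Lemma \ref{position}.

For $s=0$, it says that $X\setminus A$ is a uniqueness set for $\F$ exactly when $|A|\leq n$.
\end{proof}

\begin{theorem}
\label{gabor}
Almost surely, for every $A\subset X$ with $|A|=n$, the Gabor system $\{\pi _{x}\mathbf{h}:x\in X\setminus A\}$ is complete and minimal in $L^{2}(\R,\C^{n})$, and its biorthogonal system is complete.
\end{theorem}

\begin{proof}
By Theorem A, it suffices to prove the same assertions for the system $\{K(\cdot ,x):x\in X\setminus A\}$ in $\F$.

This system is complete because $V_{0}(A)=\{0\}$. For $x\in X\setminus A$, the space $V_{0}(A\cup \{x\})$ has dimension one, and its nonzero elements do not vanish at $x$. Let $G_{x}$ be the element with $G_{x}(x)=1$. The functions $G_{x}$ are biorthogonal to the kernels, so the system is minimal.

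If $F\in V_{0}$, then the sum $\sum_{x\in X\setminus A}F(x)G_{x}$ is finite, and it differs from $F$ by an element of $V_{0}(A)=\{0\}$. Hence the $G_{x}$ span $V_{0}$, whatever the choice of $A$. It remains to prove that the closure $M$ of $V_{0}$ is almost surely all of $\F$.

The space $M$ is an invariant subspace of $H_{1}$. Let $\Pi $ be as in Lemma \ref{dimension}. Since $S_{1}$ is injective, Theorem \ref{main} shows that $S_{1}V_{0}(A_{R})$ has codimension at most $n$ in $\ell ^{2}(A_{R})$. The operator $I-\Pi $ vanishes on this subspace, so
\begin{equation*}
\sum_{x\in A_{R}}\Vert (I-\Pi )\delta _{x}\Vert ^{2}\leq n.
\end{equation*}
Letting $R\rightarrow \infty $, we see that the sum over all of $X$ is at most $n$. By stationarity, all the squares $j+Q$, $j\in \Z^{2}$, make the same expected contribution to it. That contribution must be zero, and so $\Pi =I$ almost surely.

Lemma \ref{dimension} now gives $D(M)=n=D(H_{1})$. Hence $D(M^{\perp })=0$. Almost surely, every function in $M^{\perp }$ vanishes on $Q$, and therefore $M=\F$.
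\end{proof}

\section{Generalizations, applications and open problems}

\subsection{Several variables}

When $d\geq 2$, multiplication by the coordinates creates many more functions, and the excess becomes infinite.

\begin{theorem}
\label{several}
Let $X$ be the polyanalytic Ginibre ensemble in $\C^{d}$, $d\geq 2$. Almost surely, for every integer $R$ with $|A_{R}|\geq 2$ and every $A\subset A_{R}$ with
\begin{equation*}
|A|\leq \big(|A_{R}|/2\big)^{1-1/d},
\end{equation*}
the set $X\setminus A$ is a uniqueness set for $\F$. In particular, this holds for every finite $A\subset X$.
\end{theorem}

\begin{proof}
Put $N=|A_{R}|$, $V=V_{0}(A_{R})$ and $v=\dim V$. The space
\begin{equation*}
V^{\prime }=V+z_{1}V+\dots +z_{d}V
\end{equation*}
is contained in $V_{-1}(A_{R})$. By Theorem C(i) and Theorem \ref{uniqueness}, $\dim V^{\prime }\leq N$.

Order the monomials $z^{a}\overline{z}^{\,k}$ by degree and then lexicographically. To each nonzero function associate the least monomial in its Taylor series at the origin. The dimension of a finite-dimensional space equals the number of monomials that arise from it in this way.

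Let $I_{k}$ be the set of exponents $a$ such that $z^{a}\overline{z}^{\,k}$ arises from $V$, and let $\epsilon _{1},\dots ,\epsilon _{d}$ be the standard basis of $\Z^{d}$. The corresponding set for $V^{\prime }$ contains $I_{k}$ and all the sets $I_{k}+\epsilon _{j}$. The difference $(I_{k}+\epsilon _{j})\setminus I_{k}$ has at least as many elements as the projection of $I_{k}$ along $\epsilon _{j}$. By the Loomis--Whitney inequality \cite{LW}, the product of the sizes of these $d$ projections is at least $|I_{k}|^{d-1}$. So one of them has at least $|I_{k}|^{1-1/d}$ elements, and
\begin{equation*}
N-v\geq \dim V^{\prime }-\dim V\geq \sum_{k}|I_{k}|^{1-1/d}\geq v^{1-1/d}.
\end{equation*}
Considering separately the cases $v\geq N/2$ and $v<N/2$, we obtain $N-v\geq (N/2)^{1-1/d}$. Lemma \ref{position} then gives
\begin{equation*}
\dim V_{0}(A)=\max \{0,\,v-N+|A|\}=0.
\end{equation*}
The last assertion follows from (\ref{lln}).
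\end{proof}

\subsection{Applications}

Let $d=1$ again. The case $s=-1$ of Theorem \ref{main} is an explicit form of number rigidity in the sense of \cite{GP}. Almost surely, for all bounded sets $B$ simultaneously,
\begin{equation*}
|X\cap B|=\dim \{F\in \F_{-1}:F=0\text{ on }X\setminus B\},
\end{equation*}
and the right side depends only on the points outside $B$. A formula of this kind for the sine-process appears in \cite{Buf}.

Theorem \ref{gabor} has an interpretation in terms of multiplexing. Any $n$ signals of finite energy are jointly determined by the single sequence $\langle \mathbf{f},\pi _{x}\mathbf{h}\rangle $, $x\in X\setminus A$, and no term of this sequence can be discarded.

\subsection{Further questions}

Our proofs use the invariance of $\Pol$ under multiplication by $z$. A single higher Landau level lacks this invariance, as do general Weyl--Heisenberg ensembles \cite{APRT}. We have not determined their excess, and we do not know whether it is finite. Theorem \ref{main} suggests asking whether it always equals the number of windows, when these are Schwartz functions.

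The spaces $\F_{s}$ also make sense for real $s$. By Theorem \ref{main}, the excess increases by $n$ between consecutive integers $s\geq -1$. We do not know where the jumps occur. Locating the first one would require the sharp exponent in Proposition \ref{saving}.

Finally, for $n\geq 2$ we do not know whether the systems of Theorem \ref{gabor} are hereditarily complete, that is, whether they remain complete when an arbitrary subfamily is replaced by the corresponding biorthogonal vectors.

\end{document}
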